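\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\sume}{\sum_{e\in\partial K}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Well--balanced schemes for multidimensional coupling problems.\\ A direct proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutin, Coquel, and LeFloch introduced a well--balanced finite volume method for scalar conservation laws coupled through thick interfaces, and proved its convergence on general triangulations. We give a short, self--contained proof of their theorem by showing that the discrete solutions form a Cauchy family. There are two ingredients: an approximate entropy inequality, whose error is absorbed cell by cell, and a comparison of two approximate solutions by means of the Poisson kernel. We need no global dissipation estimate, no Young measure, and no prior existence or uniqueness theory. We also make explicit a restriction on the time step that the original proof uses tacitly and that cannot be omitted.
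\end{abstract}

\section{Introduction}

\subsubsection*{Objective of this paper}

In the thick interface model of Boutin, Coquel, and LeFloch \cite{BCL}, several scalar conservation laws are merged into the single equation
\begin{equation}\label{pde}
\partial_t\C_0(u,v)+\nabla\cdot\C(u,v)-\partial_v\C(u,v):\nabla v=0,
\qquad u(0,\cdot)=u_0 .
\end{equation}
The color function $v=v(x)$ indicates which law is in force near $x\in\R^d$, and the constant values of $u$ are the equilibria of the coupling. The main result of \cite{BCL}, Theorem~3.4, states that a finite volume scheme preserving these equilibria converges strongly to the unique entropy solution, for all bounded initial data. (Our numbering refers to the arXiv version.) Our purpose is to prove this result by elementary means, existence and uniqueness included.

One point in the statement requires care. The CFL condition printed in \cite{BCL} involves only the exact flux, and it does not prevent a very viscous numerical flux from being unstable. We therefore record the missing condition, \eqref{cfl2} below. It follows from the printed one for the Godunov, Engquist--Osher, and Rusanov fluxes. For an arbitrary flux it is a consequence of the subcell entropy inequality on which the proof in \cite{BCL} rests, so no case covered by that proof is lost. These facts, and a counterexample in the absence of \eqref{cfl2}, are established in Section~\ref{secCFL}.

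\subsubsection*{Weak compactness versus direct comparison}

The proof in \cite{BCL} follows Cockburn, Coquel, and LeFloch \cite{CCL95}. Cell entropy inequalities \cite{CM} yield a global bound on the entropy dissipation. This bound controls the consistency error, so that a Young measure generated by the scheme is a measure--valued solution. An extension of DiPerna's theorem \cite{DiPerna} then identifies it with Kruzkov's solution \cite{Kruzkov}. The other convergence proofs known to us for bounded data on general meshes also pass through generalized solutions, whether entropy processes \cite{CH,EGH}, kinetic solutions \cite{WN}, or measure--valued solutions on spacetimes \cite{GL}. Kuznetsov's method \cite{Kuznetsov}, applied to finite volumes in \cite{CCL94}, avoids them, but uses the dissipation bound and an exact solution of bounded variation.

Two observations shorten this route. First, a perturbation of size $\sqrt h$ makes any entropy uniformly convex. The error in a cell is then bounded by the maximum of a concave parabola, regardless of the oscillations of the solution, and no global estimate is needed. Second, the Poisson kernel satisfies $|Z|\,|D\rho(Z)|\le C\rho(Z)$. When it is used to double the variables, the terms due to the color function are bounded by the very quantity being estimated, and an exponential weight absorbs them. Two discrete solutions can thus be compared although no regularity is known for either.

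Several ideas are borrowed. Doubling of variables is due to Kruzkov and, for approximate solutions, to Kuznetsov. Ben Belgacem and Jabin \cite{BJ1,BJ2} used kernels with algebraic decay to obtain compactness, in particular for schemes on Cartesian grids. Our test functions come from the kinetic formulation \cite{LPT}, and comparison with equilibria appears in \cite{AP,BPV}. Subcell states go back to \cite{HLL,Tadmor}, and Lemma~\ref{edge} is a variant of the classical entropy inequality for E--schemes \cite{MP,Tadmor}. Averaging the test function over edges and exploiting the dissipation of the averaging step are taken from \cite{BCL,CCL95}. No result of these papers is used in our convergence proof.

\subsubsection*{Outline of this paper}

\begin{itemize}
\item Section~2 concerns the equation alone and contains the comparison estimate.
\item Section~3 recalls the scheme, states the theorem, and discusses the CFL condition.
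\item Section~4 gives an inequality at each edge and the maximum principle.
\item Section~5 proves the approximate entropy inequality and concludes.
\end{itemize}

\section{A framework for approximate entropy solutions}

\subsection{Entropy solutions and test functions}

Let $\mathbb B=\{v\in\R^L: v_l\ge0,\ \sum_l v_l\le1\}$ and $\C=(\C_1,\dots,\C_d)$. As in \cite{BCL}, we assume
\begin{equation}\label{hyp}
\C_0,\dots,\C_d\in C^2(\R\times\mathbb B),\qquad \partial_u\C_0>0,\qquad
v\in W^{2,\infty}(\R^d,\mathbb B),\qquad u_0\in L^\infty(\R^d).
\end{equation}
We write $X=(t,x)\in\Pi=[0,\infty)\times\R^d$, and $D$, $\Div$ for the gradient and divergence in $X$.

\begin{definition}
A function $u\in L^\infty(\Pi)$ is an entropy solution of \eqref{pde} if
\begin{equation}\label{ent}
\int_\Pi\Big(\U(\C_0(u,v))\,\partial_t\phi+\Q(u,v)\cdot\nabla\phi
+\phi\,\partial_v\Q(u,v):\nabla v\Big)dX
+\int_{\R^d}\U(\C_0(u_0,v))\,\phi(0,x)\,dx\ge0
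\end{equation}
for all smooth convex $\U$ and all $0\le\phi\in C_c^\infty(\Pi)$, where
$\Q(u,v)=\int^u\U'(\C_0(\xi,v))\,\partial_u\C(\xi,v)\,d\xi$.
\end{definition}

This is equivalent to imposing the entropy inequalities of \cite{BCL} for $t>0$, together with $u(t)\to u_0$ in $L^1_{loc}$ as $t\to0$ outside a null set. In one direction, cut off $\phi$ near $t=0$. In the other, set $w=\C_0(u,v)$ and $w_0=\C_0(u_0,v)$. Then \eqref{ent} gives $\operatorname{ess\,lim\,sup}_{t\to0}\int\U(w(t))\zeta\le\int\U(w_0)\zeta$ for $0\le\zeta\in C_c^\infty(\R^d)$, and the choices $\U=\pm w$ and $\U=w^2$ give convergence in $L^2_{loc}$.

Fix a compact interval $I$ containing the values of $u_0$ and of the solutions under consideration. On $\Pi\times I$, the field
$$
\ba(X,\xi)=(a_0,a)=(\partial_u\C_0,\partial_u\C)(\xi,v(x))
$$
is bounded, is Lipschitz in $X$ with some constant $\ell$, and satisfies $\inf a_0>0$. Set $N=1+(d+2)\ell$ and choose $\Lambda$ with $\Lambda a_0\ge|a|+|\nabla\cdot a|+N$. Then the weight
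\begin{equation}\label{weight}
\omega(X)=\exp\big(-\Lambda t-\sqrt{1+|x|^2}\,\big)
\qquad\text{satisfies}\qquad \Div(\ba\,\omega)\le-N\omega .
\end{equation}
A \emph{test function} is a function $\Phi(X,\xi)$ on $\Pi\times I$, nondecreasing in $\xi$ and $C^{1,1}$ in $X$, such that
$$
\|\Phi\|=\sup_{\xi\in I}\ \max_{0\le j\le2}\ \|\omega^{-1}D^j\Phi(\cdot,\xi)\|_{L^\infty(\Pi)}<\infty .
$$
For measurable $u:\Pi\to I$, and whenever $\Phi$ and $D\Phi$ are $O(\omega)$, we set
$$
\E(u,\Phi)=\int_\Pi\int_k^{u(X)}\Div(\ba\,\Phi)\,d\xi\,dX
+\int_{\R^d}\int_k^{u_0(x)}(a_0\Phi)(0,x,\xi)\,d\xi\,dx .
$$
By the divergence theorem, this does not depend on $k\in I$. Carrying out the integration in $\xi$, we see that \eqref{ent} reads
\begin{equation}\label{ent2}
\E\big(u,\ \phi\;\U'(\C_0(\xi,v))\big)\ge0 .
\end{equation}

\subsection{Stability and uniqueness}

We call $u$ a \emph{$\delta$--solution} if $\E(u,\phi\sgn(\xi-k))\ge-\delta\|\phi\|$ for all $k\in I$ and all $\phi=\phi(X)\ge0$ with $\|\phi\|<\infty$. Writing $[k,u]$ for the unoriented interval between $k$ and $u$, we then have
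\begin{equation}\label{kru}
-\int_\Pi\int_{[k,u(X)]}\Div(\ba\,\phi)\,d\xi\,dX
\le C\int_{\R^d}|u_0(x)-k|\,\phi(0,x)\,dx+\delta\|\phi\| .
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $\delta$, $\eps$, and the mesh size, while $C_\eps$ may depend on $\eps$.

\begin{proposition}[Comparison estimate]\label{compare}
There is a function $\theta$, with $\theta(\eps)\to0$ as $\eps\to0$, such that any two $\delta$--solutions $u,\tilde u$ satisfy
$$
\int_\Pi|u-\tilde u|\,\omega^2\,dX\le C\theta(\eps)+C_\eps\delta,\qquad 0<\eps\le1 .
$$
\end{proposition}

\begin{lemma}\label{exact}
Every entropy solution is a $0$--solution.
\end{lemma}

In particular, there is at most one entropy solution.

\begin{proof}[Proof of Proposition \ref{compare}]
Set
$$
\rho(Z)=\frac{\eps}{(\eps^2+|Z|^2)^{(d+2)/2}},\qquad
\phi(X,Y)=\omega(X)\,\omega(Y)\,\rho(X-Y),
$$
$$
J(u,\tilde u)=\int_\Pi\int_\Pi|u(X)-\tilde u(Y)|\,\phi\,dX\,dY,\qquad
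J_0(u)=\int_{\R^d}\int_\Pi|u(X)-u_0(y)|\,\phi(X,(0,y))\,dX\,dy .
$$

\emph{Doubling the variables.} Since $|Z|\,|D\rho(Z)|\le(d+2)\rho(Z)$, we have
$$
\big(\ba(X,\xi)-\ba(Y,\xi)\big)\cdot D\rho(X-Y)\le(d+2)\ell\,\rho(X-Y).
$$
Together with \eqref{weight}, this gives
$$
\Div_X\big(\ba(X,\xi)\phi\big)+\Div_Y\big(\ba(Y,\xi)\phi\big)\le\big(-2N+(d+2)\ell\big)\phi\le-\phi .
$$
Apply \eqref{kru} to $u$ with $k=\tilde u(Y)$ and the function $\phi(\cdot,Y)$, whose norm is at most $C_\eps\omega(Y)$, and integrate in $Y$. Exchange the roles of $u$ and $\tilde u$, and add. Both $\xi$--integrals run over $[u(X),\tilde u(Y)]$, so that
\begin{equation}\label{J}
J(u,\tilde u)\le CJ_0(u)+CJ_0(\tilde u)+C_\eps\delta .
\end{equation}

\emph{The initial terms.} Fix $y\in\R^d$, and let $r(X)=\Lambda t+\sqrt{\eps^2+|x-y|^2}$ and $\psi=\eps\,\omega\,r^{-d-1}$. Then $\|\psi\|\le C_\eps$ and $\ba\cdot Dr\ge\Lambda a_0-|a|\ge1$. Hence, by \eqref{weight},
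$$
-\Div(\ba\,\psi)\ge\eps\,\omega\,r^{-d-2}\ge c\,\omega(X)\,\rho\big(X-(0,y)\big).
$$
Apply \eqref{kru} with $\psi$ and $k=u_0(y)$, multiply by $\omega(0,y)$, and integrate in $y$. With $x=y+\eps z$ on the right--hand side, we find
$$
J_0(u)\le C\theta(\eps)+C_\eps\delta,\qquad
\theta(\eps)=\int_{\R^d}\int_{\R^d}\frac{|u_0(y+\eps z)-u_0(y)|}{(1+|z|^2)^{(d+1)/2}}\;e^{-|y|}\,dy\,dz .
$$
Here $\theta(\eps)\to0$, by continuity of translations in $L^1_{loc}$ and dominated convergence. By \eqref{J}, we thus have $J\le C\theta(\eps)+C_\eps\delta$ for every pair of $\delta$--solutions, including the pair $(\tilde u,\tilde u)$.

\emph{Returning to the diagonal.} The set $\Pi$ contains a half--ball of center $X$ and radius $\eps$, so $\int_\Pi\phi(X,Y)\,dY\ge c\,\omega(X)^2$. Integrating $|u(X)-\tilde u(X)|\le|u(X)-\tilde u(Y)|+|\tilde u(X)-\tilde u(Y)|$ against $\phi$, we conclude that
\[
c\int_\Pi|u-\tilde u|\,\omega^2\,dX\le J(u,\tilde u)+J(\tilde u,\tilde u)\le C\theta(\eps)+C_\eps\delta. \qedhere
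\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{exact}]
By density, \eqref{ent2} holds for $0\le\phi\in C^1_c(\Pi)$, and by a cutoff it suffices to treat such $\phi$. Let $j\ge0$ be a mollifier supported in $[-1,1]$, and set $H=\sgn*j$ and $W(x,\xi)=\C_0(\xi,v(x))/\eps$. Consider
$$
\Phi_\eps=\phi\;(H*j)\big(W(x,\xi)-W(x,k)\big)
=\int_\R\Big[\phi\;j\big(b-W(x,k)\big)\Big]\,H\big(W(x,\xi)-b\big)\,db .
$$
For each $b$ the integrand is of the form allowed in \eqref{ent2}, since $H$ is smooth and nondecreasing. Hence $\E(u,\Phi_\eps)\ge0$. Now $\Phi_\eps=\phi\sgn(\xi-k)$ outside a strip $|\xi-k|\le C\eps$. Inside the strip, $|\nabla W(x,\xi)-\nabla W(x,k)|\le\ell|\xi-k|/\eps\le C$, so $\Phi_\eps$ and $D\Phi_\eps$ are bounded uniformly in $\eps$. Letting $\eps\to0$ gives $\E(u,\phi\sgn(\xi-k))\ge0$.
\end{proof}

\section{The well--balanced finite volume scheme}

\subsection{Terminology and assumptions}

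Consider a locally finite triangulation of $\R^d$ by polyhedra $K$, of diameter $h_K\le h\le1$ and perimeter $p_K=\sume|e|$. An edge $e\in\partial K$ has outward unit normal $\nu_{K,e}$ and separates $K$ from a cell $K_e$. The time step is $\tau$, and $t^n=n\tau$. From the mesh assumptions of \cite{BCL} we retain only
\begin{equation}\label{mesh}
h_K\,p_K\le C|K|,\qquad \tau\le Ch,\qquad \inf_K h_K>0 .
\end{equation}
The last condition need not be uniform in $h$; it only ensures that the sums in Section~5 converge absolutely. The dual mesh of \cite{BCL} enters through weights $\alpha_{K,e}>0$ with $\sume\alpha_{K,e}=1$. We denote by $v_e$ the mean of $v$ over $e$, and by $m$ and $M$ the essential infimum and supremum of $u_0$.

The numerical fluxes $g_{e,K}(w,w';v_e)$ are locally Lipschitz, uniformly with respect to the edge and the mesh. We express them in the variable $u$ by setting
$$
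B_e(\xi)=\C_0(\xi,v_e),\qquad F_{K,e}(\xi)=\C(\xi,v_e)\cdot\nu_{K,e},\qquad
G_{K,e}(\xi,\xi')=g_{e,K}\big(B_e(\xi),B_e(\xi');v_e\big).
$$
They are consistent and conservative,
$$
G_{K,e}(\xi,\xi)=F_{K,e}(\xi),\qquad G_{K,e}(\xi,\xi')=-G_{K_e,e}(\xi',\xi),
$$
nondecreasing in the first argument, and nonincreasing in the second. In particular,
\begin{equation}\label{Eflux}
G_{K,e}(u_-,u_+)\le F_{K,e}(\xi)\qquad\text{for } u_-\le\xi\le u_+ .
\end{equation}

\subsection{Main convergence result}

The scheme (3.14)--(3.17) of \cite{BCL} starts from the means $u^0_K$ of $u_0$ over the cells and reads
\begin{equation}\label{scheme}
|K|\sume\alpha_{K,e}\big(B_e(u_K^{n+1})-B_e(u_K^n)\big)
=\tau\sume|e|\,\big(F_{K,e}(u^n_K)-G_{K,e}(u^n_K,u^n_{K_e})\big).
\end{equation}
We set $u_h=u^n_K$ on $[t^n,t^{n+1})\times K$. In terms of the grid speeds $\sigma_{K,e}=\alpha_{K,e}|K|/(\tau|e|)$, the CFL restriction is that, for all $u_\pm\in[m,M]$ and all $\xi$ between $u_-$ and $u_+$,
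\begin{align}
|F_{K,e}'(\xi)|&\le\sigma_{K,e}\,B_e'(\xi),\label{cfl1}\\
|\Gamma|&\le\sigma_{K,e}\,|B_e(\xi)-B_e(u_-)|+\sigma_{K_e,e}\,|B_e(u_+)-B_e(\xi)|,\label{cfl2}
\end{align}
where $\Gamma=F_{K,e}(u_-)+F_{K,e}(u_+)-F_{K,e}(\xi)-G_{K,e}(u_-,u_+)$. Condition \eqref{cfl1} is the normal component of condition (3.18) in \cite{BCL}.

\begin{theorem}[Convergence of the well--balanced scheme]\label{main}
Assume \eqref{hyp}, the hypotheses of Section~3.1, and the CFL restriction \eqref{cfl1}--\eqref{cfl2}. Then the scheme is well defined and $m\le u_h\le M$. The problem \eqref{pde} has a unique entropy solution $u$, and
$$
\lim_{h\to0}\|u_h-u\|_{L^p((0,T)\times\mathcal K)}=0
$$
for all $T>0$, all compact $\mathcal K\subset\R^d$, and all $1\le p<\infty$.
\end{theorem}

\subsection{Comments on the CFL restriction}\label{secCFL}

These comments relate Theorem~\ref{main} to the statement in \cite{BCL} and play no part in its proof. We drop the indices and write $\sigma_-=\sigma_{K,e}$, $\sigma_+=\sigma_{K_e,e}$, and $G=G(u_-,u_+)$. Exchanging $K$ and $K_e$ if necessary, we take $u_-<u_+$. By \eqref{Eflux},
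$$
F(u_-)-F(\xi)\le\Gamma\le F(u_-)+F(u_+)-2G=:Q\,\big(B(u_+)-B(u_-)\big),
$$
where $Q$ is the numerical viscosity. Given \eqref{cfl1}, only the upper bound on $\Gamma$ is at issue.

\smallskip
\emph{(a) Condition \eqref{cfl2} is automatic for the usual fluxes.} It holds as soon as $Q\le\min(\sigma_-,\sigma_+)$. The Godunov, Engquist--Osher, and Rusanov fluxes have $Q\le\max_{[m,M]}|F'|/B'$, so \eqref{cfl1} suffices for them. Any monotone flux has $Q\le2\operatorname{Lip}(g)$, so both conditions hold when $2\tau|e|\operatorname{Lip}(g)\le\alpha_{K,e}|K|$ for all $K$ and $e$.

\smallskip
\emph{(b) It is implicit in \cite{BCL}.} Lemma~5.1 there asserts entropy inequalities for the subcell states $w_\mp=B(u_\mp)\pm(F(u_\mp)-G)/\sigma_\mp$. Adding those on the two sides of $e$, for the entropy $(w-B(\xi))^+$, gives
$$
\sigma_-\big(w_--B(\xi)\big)^++\sigma_+\big(w_+-B(\xi)\big)^++F(u_+)-F(\xi)\le\sigma_+\big(B(u_+)-B(\xi)\big).
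$$
The first two terms add up to at least $\sigma_-(w_--B(\xi))$, and \eqref{cfl2} follows.

\smallskip
\emph{(c) It cannot be omitted.} Take $d=2$, $\C_0=u$, $\C=0$, $g(w,w')=w-w'$, $u_0=\mathbf 1_{\{x_1>0\}}$, and the square grid with vertices $\tau\mathbb Z^2$. The printed CFL condition is void, and the scheme is $u_j^{n+1}=u^n_{j-1}-u^n_j+u^n_{j+1}$. The sum $\sum_j(-1)^j(u^n_j-u^n_{j-1})$ has modulus $3^n$ and at most $2n+1$ nonzero terms. Hence $\|u_h(1,\cdot)\|_{L^\infty}\to\infty$ as $h\to0$.

\section{Subcell states and sup--norm estimate}

In order to allow arbitrarily small time steps, we cap the grid speeds. Let $S>0$ be three times a Lipschitz constant of the numerical fluxes on the range of states considered, and set
$$
s_{K,e}=\min(\sigma_{K,e},S),\qquad \mu_{K,e}=\tau|e|\,s_{K,e},\qquad
\bar\mu_{K,e}=\alpha_{K,e}|K|-\mu_{K,e}\ge0 .
$$
Conditions \eqref{cfl1}--\eqref{cfl2} remain true with $s$ in place of $\sigma$, and we use them in this form. Indeed, $|F'_{K,e}|\le SB_e'$ by consistency. Moreover, $\Gamma$ is $S$--Lipschitz in each of $B_e(u_-)$ and $B_e(u_+)$, so on a side where the speed is capped we may first move the state to $\xi$, and then apply \eqref{cfl2}.

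\begin{lemma}[Inequality at an edge]\label{edge}
If $u^n_K,u^n_{K_e}\in[m,M]$, there is a unique state $u^*_{K,e}$ between them such that
\begin{equation}\label{star}
s_{K,e}\big(B_e(u^*_{K,e})-B_e(u^n_K)\big)=F_{K,e}(u^n_K)-G_{K,e}(u^n_K,u^n_{K_e}).
\end{equation}
For every nondecreasing function $\psi$ on $[m,M]$,
\begin{equation}\label{edgeineq}
s_{K,e}\int_{u^n_K}^{u^*_{K,e}}\psi\,dB_e+s_{K_e,e}\int_{u^n_{K_e}}^{u^*_{K_e,e}}\psi\,dB_e
+\int_{u^n_K}^{u^n_{K_e}}\psi\,dF_{K,e}\le0 .
\end{equation}
\end{lemma}

With these states, the scheme \eqref{scheme} becomes
\begin{equation}\label{convex}
\sume\Big(\bar\mu_{K,e}\int_{u^n_K}^{u^{n+1}_K}dB_e+\mu_{K,e}\int_{u^*_{K,e}}^{u^{n+1}_K}dB_e\Big)=0 .
\end{equation}
As a function of $u_K^{n+1}$, the left--hand side is continuous, strictly increasing, nonpositive at $m$, and nonnegative at $M$. By induction, \emph{the scheme is well defined and $m\le u_h\le M$}.

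\begin{proof}[Proof of Lemma \ref{edge}]
We treat both sides of $e$ together, using the index $-$ for $K$ and $+$ for $K_e$. By symmetry, we may assume $u_-\le u_+$. Write $B=B_e$, $F=F_{K,e}$, $G=G_{K,e}(u_-,u_+)$, and define on $[u_-,u_+]$
$$
P_\pm(\xi)=F(u_\pm)-G-s_\pm\,|B(\xi)-B(u_\pm)| .
$$
By conservativity, the equations \eqref{star} for $K$ and $K_e$ read $P_\pm(u^*_\pm)=0$. The functions $P_\pm$ are strictly monotone, with $P_\pm(u_\pm)\ge0$ by \eqref{Eflux} and $P_\pm(u_\mp)\le0$ by \eqref{cfl2}. This gives the states $u^*_\pm$, and shows that
$$
\Delta=F-G-\max(P_-,0)-\max(P_+,0)
$$
vanishes at $u_-$ and $u_+$. Each of $0$, $P_-$, $P_+$, and $P_-+P_+$ is at most $F-G$: the first by \eqref{Eflux}, the next two by \eqref{cfl1}, and the last by \eqref{cfl2}. Hence $\Delta\ge0$. The left--hand side of \eqref{edgeineq} equals $\int_{u_-}^{u_+}\psi\,d\Delta=-\int_{u_-}^{u_+}\Delta\,d\psi\le0$.
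\end{proof}

\section{Entropy inequalities}

\subsection{Approximate entropy inequality and strong convergence}

\begin{proposition}\label{approx}
There exist $\delta_h\to0$ such that $\E(u_h,\Phi)\ge-\delta_h\|\Phi\|$ for every test function $\Phi$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness was proved in Section~2, and the bounds on $u_h$ in Section~4. Taking $\Phi=\phi\sgn(\xi-k)$ in Proposition~\ref{approx} shows that $u_h$ is a $\delta_h$--solution. By Proposition~\ref{compare},
$$
\limsup_{h,h'\to0}\int_\Pi|u_h-u_{h'}|\,\omega^2\,dX\le C\theta(\eps)\qquad\text{for all }0<\eps\le1 .
$$
Thus $u_h$ converges in $L^1(\omega^2dX)$ to some $u$. Being uniformly bounded, it also converges in $L^1(\omega\,dX)$ and in each $L^p((0,T)\times\mathcal K)$, $p<\infty$. Therefore $\E(u,\Phi)\ge0$ for every test function. This includes \eqref{ent2}, so $u$ is an entropy solution.
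\end{proof}

\subsection{Discrete entropy estimates}

\begin{proof}[Proof of Proposition \ref{approx}]
By homogeneity, let $\|\Phi\|=1$. Adding $\sqrt h\,\xi\,\omega(X)$ to $\Phi$ changes $\E(u_h,\Phi)$ by $O(\sqrt h)$. It is therefore enough to show that $\E(u_h,\Phi)\ge-o(1)$, uniformly over all $\Phi$ such that
\begin{equation}\label{strict}
\|\Phi\|\le C,\qquad \Phi-\sqrt h\,\xi\,\omega\ \text{ is nondecreasing in }\xi .
\end{equation}
Write $\Phi^n=\Phi(t^n,\cdot,\cdot)$ and let $\widehat K$ be the closed convex hull of $K$. On $[t^n,t^{n+1}]\times\widehat K$, the weight $\omega$ is comparable to its minimum $\omega^n_K$, and $\sum_{n,K}\tau|K|\,\omega^n_K\le C$. For a function $\Psi(x,\xi)$ with means $\Psi_K(\xi)$ over $K$ and $\Psi_e(\xi)$ over $e$, we define the discrete entropy and entropy flux
$$
\eta_K(\Psi,z)=\sume\int_m^z\big(\bar\mu_{K,e}\Psi_K+\mu_{K,e}\Psi_e\big)\,dB_e,\qquad
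q_K(\Psi,z)=\sume|e|\int_m^z\Psi_e\,dF_{K,e}.
$$

\emph{Step 1. The error in one cell.} Take $\Psi=\Phi^{n+1}$ and consider
$$
R^n_K=\eta_K(\Psi,u^{n+1}_K)-\eta_K(\Psi,u^n_K)-\sume\mu_{K,e}\int_{u^n_K}^{u^*_{K,e}}\Psi_e\,dB_e .
$$
Subtracting \eqref{convex} multiplied by the number $\gamma=\Psi_K(u^{n+1}_K)$, we get
$$
R^n_K=\sume\Big(\bar\mu_{K,e}\int_{u^n_K}^{u^{n+1}_K}(\Psi_K-\gamma)\,dB_e
+\mu_{K,e}\int_{u^*_{K,e}}^{u^{n+1}_K}(\Psi_e-\gamma)\,dB_e\Big).
$$
The first integral is nonpositive, since $\Psi_K$ is nondecreasing. For the second, \eqref{strict} and the bound $|\Psi_e-\Psi_K|\le Ch_K\omega^n_K$ give
$$
\sgn(u^{n+1}_K-\xi)\,\big(\Psi_e(\xi)-\gamma\big)\le\omega^n_K\big(Ch_K-c\sqrt h\,|u^{n+1}_K-\xi|\big).
$$
The positive part of the right--hand side has integral at most $C\omega^n_Kh_K^2/\sqrt h$ over $\xi\in\R$. Since $0<B_e'\le C$ and $\sum_e\mu_{K,e}\le S\tau p_K$, we deduce from \eqref{mesh} that
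\begin{equation}\label{R}
R^n_K\le C\sqrt h\;\tau|K|\,\omega^n_K .
\end{equation}

\emph{Step 2. Summation.} Multiply \eqref{edgeineq}, with $\psi=\Psi_e$, by $\tau|e|$ and sum over all edges. Since $F_{K_e,e}=-F_{K,e}$, this gives
$$
\sum_K\sume\mu_{K,e}\int_{u^n_K}^{u^*_{K,e}}\Psi_e\,dB_e\le\tau\sum_Kq_K(\Psi,u^n_K).
$$
Summing \eqref{R} over $K$ and $n\ge0$ and shifting the time index, we therefore obtain
\begin{equation}\label{discrete}
\sum_K\eta_K(\Phi^0,u^0_K)+\sum_{n,K}\Big(\eta_K(\Phi^{n+1}-\Phi^n,u^n_K)+\tau\,q_K(\Phi^{n+1},u^n_K)\Big)\ge-C\sqrt h .
\end{equation}

\emph{Step 3. Consistency.} For a general $\Psi$, let $|\Psi|_K=\sup_{\widehat K\times I}(|\Psi|+|\nabla\Psi|)$. Uniformly in $K$, $\Psi$, and $z\in[m,M]$, we have
\begin{align}
\eta_K(\Psi,z)&=\int_K\int_m^za_0\Psi\,d\xi\,dx+O(h)\,|K|\,|\Psi|_K,\label{c1}\\
q_K(\Psi,z)&=\int_K\int_m^z\nabla\cdot(a\Psi)\,d\xi\,dx+o(1)\,|K|\,|\Psi|_K.\label{c2}
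\end{align}
To see \eqref{c1}, note that $\sum_e(\bar\mu_{K,e}+\mu_{K,e})=|K|$, while on $K$ we have $B_e'=a_0+O(h)$ and $\Psi_K,\Psi_e=\Psi+O(h)|\Psi|_K$. To see \eqref{c2}, use the divergence theorem: for fixed $\xi$, the two integrands differ by
$$
\sume\int_e\big(\partial_u\C(\xi,v)-\partial_u\C(\xi,v_e)\big)\cdot\nu_{K,e}\,\Psi .
$$
The difference in parentheses is $\partial_v\partial_u\C(\xi,v_e)(v-v_e)+o(1)h_K$, by uniform continuity of $\partial_v\partial_u\C$ on $I\times\mathbb B$. As $v_e$ is the mean of $v$ over $e$,
$$
\int_e(v-v_e)\,\Psi=\int_e(v-v_e)(\Psi-\Psi_e)=O(h_K^2)\,|e|\,|\Psi|_K .
$$
The sum is thus $o(1)\,h_Kp_K|\Psi|_K$, and \eqref{c2} follows from \eqref{mesh}.

Finally, $|\Phi^{n+1}-\Phi(t)|_K\le C\tau\omega^n_K$ for $t^n\le t\le t^{n+1}$. By \eqref{c1}--\eqref{c2}, the term of index $(n,K)$ in \eqref{discrete} therefore equals
$$
\int_{t^n}^{t^{n+1}}\!\!\int_K\int_m^{u^n_K}\Div(\ba\,\Phi)\,d\xi\,dx\,dt+o(1)\,\tau|K|\,\omega^n_K .
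$$
Applying \eqref{c1} to the first sum in \eqref{discrete} as well, we arrive at
$$
\E(u_h,\Phi)\ge-o(1)-C\int_{\R^d}|u_h(0,x)-u_0(x)|\,\omega(0,x)\,dx .
$$
The last integral tends to zero, since the cell means of $u_0$ are bounded and converge to $u_0$ in $L^1_{loc}$. All the bounds are uniform over \eqref{strict}, which completes the proof.
\end{proof}

\end{document}
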